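\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Reg}{\mathcal{G}_K}
\newcommand{\Tr}{\mathcal{G}^{\rm tr}_K}

\begin{document}

\title{The growth constants of lattice trees and lattice animals
\\ on regular graphs of high degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the growth constants of lattice trees and lattice (bond) animals
are asymptotic to $K\ee$ on arbitrary infinite connected regular graphs of
degree $K\to\infty$, and we find the optimal error term. The largest possible
deviation from $K\ee$ is asymptotic to $\ee\sqrt{(7/2)K\log K}$, and among
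vertex-transitive graphs it is asymptotic to $\ee\sqrt{(3/2)K\log K}$.
The critical one-point functions tend to $\ee$ on transitive graphs with
spectral gap much larger than $K^{-1/4}$, but every value in $[\ee,\infty]$
occurs as their limit along some sequence of Cayley graphs.
The lace expansion is not used.
\end{abstract}

\section{The main result}

Let $\Reg$ be the class of infinite connected simple graphs in which every
vertex has degree $K$, and let $\Tr$ consist of its vertex-transitive members.
For $G\in\Reg$, we call the finite connected subgraphs of $G$ \emph{lattice
animals}, and the acyclic ones \emph{lattice trees}. We fix a vertex $o$, and
write $a_n$ and $t_n$ for the numbers of $n$-bond animals and trees that
contain it. The \emph{growth constants}
\begin{equation}
 \tau=\limsup_{n\to\infty}t_n^{1/n},\qquad
 \alpha=\limsup_{n\to\infty}a_n^{1/n}
\end{equation}
do not depend on $o$. Their reciprocals $z_c$ and $z_c^{(a)}$ are the radii of
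convergence of the \emph{one-point functions}
\begin{equation}
 g(z)=\sum_{n\ge0}t_nz^n,\qquad g^{(a)}(z)=\sum_{n\ge0}a_nz^n.
\end{equation}

Mej\'ia Miranda and Slade \cite{MS11} proved that $\tau\sim\alpha\sim K\ee$,
and that both critical one-point functions tend to $\ee$, for two families of
graphs on $\Z^d$: the nearest-neighbour graph as $d\to\infty$, and the
spread-out graph with $d>8$ as its range tends to infinity. Their proof relies
on the lace expansion results of \cite{HS90}.
The bound $\tau\le\alpha\le K\ee$ is known for all of $\Reg$
(see \eqref{basic}). Our main result shows that the matching lower bound also
requires no assumption on the graph, and determines the worst possible error.

\begin{theorem}\label{thm:1}
As $K\to\infty$,
\begin{align}
 \inf_{G\in\Reg}\tau&=K\ee-(\ee+o(1))\sqrt{\tfrac72K\log K},\label{main1}\\
 \inf_{G\in\Tr}\tau&=K\ee-(\ee+o(1))\sqrt{\tfrac32K\log K}.\label{main2}
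\end{align}
The same formulas hold for $\alpha$. In particular, $\tau\sim K\ee$ and
$\alpha\sim K\ee$ uniformly in $G\in\Reg$.
\end{theorem}

The limit of the one-point function is universal only after truncation.
Let $P$ be the transition operator of simple random walk on $G$, and let
$\gamma=1-\|P\|_{\ell^2\to\ell^2}$ be the spectral gap.

\begin{theorem}\label{thm:2}
The following hold as $K\to\infty$, and they also hold with
$a_n,g^{(a)},z_c^{(a)}$ in place of $t_n,g,z_c$.
\begin{itemize}
\item[(i)] For any graphs in $\Reg$, if $N\to\infty$ and
$N\le\frac18\sqrt{K\log K}$, then $\sum_{n\le N}t_nz_c^n\to\ee$.
\item[(ii)] For graphs in $\Tr$ with $K^{1/4}\gamma\to\infty$, we have
$g(z_c)\to\ee$.
\item[(iii)] Every $c\in[\ee,\infty]$ is the limit of $g(z_c)$ along a sequence
of Cayley graphs. For $\ee<c<\infty$, the graphs can be chosen with $\gamma$ of
order $(K\log K)^{-1/2}$.
\end{itemize}
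\end{theorem}

The closest predecessor of Theorem~\ref{thm:1} is due to Penrose \cite{Penr94},
who proved that $\tau\ge K\ee-O(K^{5/7}\log K)$ for the spread-out graphs in
each dimension $d\ge1$. Theorem~\ref{thm:1} reduces this error and removes the
lattice structure. In the range of the lace expansion, finer results are known
for the two families on $\Z^d$. Three terms of the $1/d$ expansion are obtained
in \cite{MS13}, and Kawamoto and Sakai \cite{KS24} found the first correction
for the spread-out model with $d>8$. There the deviation from $K\ee$ is
bounded. Theorem~\ref{thm:1} does not refine these expansions, and it shows
that they have no counterpart even for general transitive graphs.

An analogous extremal problem has been studied for spanning trees of finite
connected $K$-regular graphs. Alon \cite{Alon90} showed that their number grows
at rate $(1-o(1))K$ per vertex, and Kostochka \cite{Kost95} improved the error.
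Necklaces of almost complete graphs are standard examples in that problem, and
an infinite necklace will give the upper bound in \eqref{main1}.

We leave two questions open. One is whether the necklace minimises $\tau$
exactly for each large $K$. The other is whether the hypothesis of
Theorem~\ref{thm:2}(ii) can be weakened to $\gamma\sqrt{K\log K}\to\infty$,
which by (iii) would be optimal.

\section{Main steps in the proof}

We work with a sequence of graphs $G\in\Reg$, with $K\to\infty$ possibly along
a subsequence, and we always take $K$ large. We write $|A|$ for the number of
bonds of an animal $A$ and $V(A)$ for its vertex set. The kernel of $P^r$ is
$p_r$. It is symmetric, and $p_r(x,y)\le1/K$ for $r\ge1$. Let
\begin{equation}
 z_0=\frac1{K\ee},\qquad \ell=(K\log K)^{1/4},\qquad
 \pi_n=\frac{n^{n-1}\ee^{-n}}{n!}.
\end{equation}
The numbers $\pi_n\asymp n^{-3/2}$ form the distribution of the total size of
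a Galton--Watson process with Poisson$(1)$ offspring. For $0\le n\le K$,
\begin{equation}\label{basic}
 \ee\pi_{n+1}\prod_{i=0}^{n-1}\Big(1-\frac iK\Big)
 \le t_nz_0^n\le a_nz_0^n\le\ee\pi_{n+1}.
\end{equation}
The upper bound holds for all $n$, by the estimate
$a_n\le\frac1{n+1}\binom{(n+1)K}{n}$, valid in any graph of maximum degree $K$
\cite{BCKL13}. For the lower bound, each of the $(n+1)^{n-1}$ trees on
$\{0,\dots,n\}$ has at least $K(K-1)\cdots(K-n+1)$ embeddings that send $0$ to
$o$, and each lattice tree arises $n!$ times. Thus $z_c\ge z_c^{(a)}\ge z_0$,
and $g(z_0)$ and $g^{(a)}(z_0)$ are at most $\ee$ and tend to $\ee$, as in
\cite{MS11}. We define $0\le\Delta^{(a)}\le\Delta$ by
\begin{equation}
 \tau=K\ee-\ee\sqrt{\Delta K\log K},\qquad
 \alpha=K\ee-\ee\sqrt{\Delta^{(a)}K\log K}.
\end{equation}

To bound $\tau$ from below, we build a thin random tree $S$ and attach a
branching random walk of size about $\ell^2$ at each of $N$ marked vertices.
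We need $S$ to have enough entropy, and the marked vertices to be well
separated for the random walk. Let $\lambda(S)$ be the number of leaves of $S$
other than $o$.

We say that the sequence of graphs \emph{has $(a,\varepsilon)$-scaffolds} if
there are integers $s\asymp\ell$ with the following property. For each large
$K$ and infinitely many $N$, there are a random lattice tree $S\ni o$ with
$O(sN)$ vertices and random sets $X\subset R\subset V(S)$, where $|X|=N$,
$|V(S)\setminus R|\le3N$, and $R$ is determined by $S$, such that
\begin{itemize}
\item[(S1)] each value of $(S,X)$ has probability at most
$K^{aN-|S|-\lambda(S)/2}$;
\item[(S2)] for $1\le r\le2s+1$,
\[
 \E\sum_{x\in V(S),\,y\in R}p_r(x,y)=O(s^2N/K),\qquad
 \E\sum_{x\in V(S),\,y\in X}p_r(x,y)=O(sN/K);
\]
\item[(S3)] for $1\le r\le2s+1$,
$\ \E\sum_{x\in X}\sum_{y\in X\setminus\{x\}}p_r(x,y)\le\varepsilon N/K$.
\end{itemize}
Here and below, error terms may depend on fixed parameters such as
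$\varepsilon$, but they are uniform in $N$ and $r$.

\begin{prop}\label{prop:dress}
Let $q>0$, and suppose that there is $r_0=o(\ell)$ such that
$Kp_r(y,y)\le q$ for all $y$ and all $r\ge r_0$. If the graphs have
$(a,\varepsilon)$-scaffolds, then
\[
 \limsup_{K\to\infty}\Delta\le(q+\varepsilon)(2a+\tfrac12).
\]
\end{prop}

\begin{prop}\label{prop:general}
Every sequence of graphs $G\in\Reg$ has
$(\frac32+\varepsilon,\varepsilon)$-scaffolds, for each $\varepsilon>0$.
\end{prop}

For $G\in\Tr$, let $\rho_j=Kp_{2j}(o,o)$. Then $\rho_1=1$, and $\rho_j$
decreases to $0$. Let $s_0$ be the largest $j$ with $\rho_j\ge\frac14$.

\begin{prop}\label{prop:trans}
Every sequence of graphs $G\in\Tr$ with $\liminf s_0/\ell>0$ has
$(\frac12+\varepsilon,\varepsilon)$-scaffolds, for each $\varepsilon>0$.
\end{prop}

Two examples show that these constructions are optimal. The \emph{necklace}
consists of copies of the complete graph on $K+1$ vertices, indexed by
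$i\in\Z$, with one bond $\{x_i,y_i\}$ deleted from each copy and the bonds
$\{y_i,x_{i+1}\}$ added. The graph $F_{K,r}$ is the Cayley graph of the free
product of $\Z_M$ and $r$ copies of $\Z_2$, where $M=K+1-r$ and all nontrivial
elements of the factors are generators. Each vertex of $F_{K,r}$ lies in one
complete graph on $M$ vertices and is incident to $r$ bridges.

\begin{prop}\label{prop:examples}
We have $\liminf\Delta^{(a)}\ge\frac72$ for the necklace, and
$\liminf\Delta^{(a)}\ge\frac32$ for $F_{K,1}$.
For $F_{K,r}$ with $r=K^{1/2+o(1)}$, we have $\gamma\sim r/K$ and
\begin{equation}\label{gexample}
 g(z_c)\sim g^{(a)}(z_c^{(a)})\sim\ee+\frac{\ee}{r}\sqrt{\frac{2K}{\log K}}.
\end{equation}
\end{prop}

\begin{lemma}\label{lem:gap}
If $G\in\Tr$ and $K^{1/4}\gamma\to\infty$, then $Kz_cg(z_c)\le1+K^{-1/4}$ for
large $K$. The same holds for animals.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
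Proposition~\ref{prop:dress} always applies with $q=1$. With
Proposition~\ref{prop:general} and $\varepsilon\downarrow0$, it gives
$\limsup\Delta\le\frac72$ for every sequence of graphs.

For transitive graphs we claim that $\limsup\Delta\le\frac32$. By passing to
subsequences, we may assume that either $\liminf s_0/\ell>0$ or $s_0=o(\ell)$.
In the first case, the claim follows from Propositions~\ref{prop:dress}
and~\ref{prop:trans}. In the second, the spectral theorem gives
$Kp_r(y,y)\le\rho_{s_0+1}<\frac14$ for $r\ge2s_0+2$. We may then take
$q=\frac14$, and Proposition~\ref{prop:general} gives
$\limsup\Delta\le\frac78$.

Since $\Delta^{(a)}\le\Delta$, these bounds and
Proposition~\ref{prop:examples} prove \eqref{main1} and \eqref{main2} for both
models.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We use the notation for trees; the argument for animals is identical.
By Theorem~\ref{thm:1}, $z_c=z_0\ee^\delta$ with
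$0\le\delta\le1.9\sqrt{\log K/K}$. By \eqref{basic},
$\sum_{n\le N}t_nz_0^n\to\ee$, while
\[
 0\le\sum_{n\le N}t_n(z_c^n-z_0^n)=O(\delta\sqrt N\ee^{\delta N})
 \le K^{-1/4+1.9/8+o(1)}\to0.
\]
This proves (i). For (ii), Lemma~\ref{lem:gap} and $z_c\ge z_0$ give
$g(z_0)\le g(z_c)\le(1+K^{-1/4})\ee$. For (iii), apply \eqref{gexample} with
$r$ the integer part of $\sqrt K$, of a constant multiple of $\sqrt{K/\log K}$,
or of $\sqrt K/\log K$.
\end{proof}

\section{The proof completed}

\subsection{Branching random walk on a scaffold}

The comparison of lattice trees with Poisson branching random walk comes from
\cite{BCHS99}, and is also the basis of \cite{MS11}. We need a version that
accounts for the cost of self-avoidance.

Fix a lattice tree $S$ and a set $R\subset V(S)$. Place an \emph{initial}
particle at each vertex of $S$. Those outside $R$ are \emph{sterile}. Every
other particle independently has a Poisson$(1)$ number of children, each placed
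at an independent uniformly chosen neighbour of its position. An initial
particle and its descendants form a \emph{family}.

A non-initial particle is \emph{clean} if neither it nor any of its non-initial
ancestors shares a position with another particle. Let $W$ be the number of
clean particles. Let $Y$ count the unordered pairs of particles, not both
sterile, at adjacent positions. In $Y$, a pair is counted twice if one of its
members is initial or is an ancestor of the other.

\begin{lemma}\label{lem:prune}
If $z=z_0\ee^\delta$ with $\delta\ge1/K$, then the sum over lattice trees $T$
containing $S$ obeys
\[
 \sum_{T\supset S}z^{|T|}\ge z^{|S|}\ee^{|R|}\,
 \E\exp\big((\delta-K^{-1})W-Y/K\big).
\]
\end{lemma}

\begin{proof}
We prune the families by a depth-first search. At the start, all initial
particles are retained and the vertices of $S$ are occupied. We process the
initial particles in $R$ in a fixed order. To process a particle at $x$, go
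through the $K$ neighbours $y$ of $x$ in a fixed order. If $y$ is occupied,
\emph{skip} it. Otherwise, \emph{test} whether the particle has a child at $y$.
If it does, retain the first such child, occupy $y$, add the bond $\{x,y\}$,
and process that child completely before continuing. The families are almost
surely finite, so the result is a lattice tree $T\supset S$.

Given the past, each test fails with probability $\ee^{-1/K}$. The tree $T$
determines the whole sequence of tests and skips, since a test of $y$ from $x$
succeeds exactly when $\{x,y\}\in T$. If there are $k=|T|-|S|$ successes and
$\sigma$ skips, then there are $K(|R|+k)-\sigma$ tests. Hence
\[
 \Prob(T)=(\ee^{1/K}-1)^k\ee^{-|R|-k+\sigma/K}
 \le z_0^k\,\ee^{-|R|+(k+\sigma)/K},
\]
and therefore
\[
 \sum_{T\supset S}z^{|T|}\ge\E\frac{z^{|T|}}{\Prob(T)}
 \ge z^{|S|}\ee^{|R|}\,\E\exp\big((\delta-K^{-1})k-\sigma/K\big).
\]
By induction on the generation, every clean particle is retained, so $k\ge W$.
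Each skip corresponds to an ordered pair of retained particles at adjacent
positions. If two non-initial particles skip each other, then the time
intervals during which they are processed overlap, so one is an ancestor of the
other. Thus $\sigma\le Y$.
\end{proof}

We recall three facts about the Poisson$(1)$ Galton--Watson tree. First, its
height exceeds $s$ with probability $O(1/s)$ (Kolmogorov's estimate). Second,
given that it has $n$ vertices, it has the shape of a uniform rooted labelled
tree. The distance $D$ between two independent uniform vertices then has the
same law as the height of a uniform vertex, and \cite{MM70}
\begin{equation}\label{dist}
 1-\frac{h^2}n\le\Prob(D\ge h)=\prod_{i=1}^h\Big(1-\frac in\Big)
 \le\ee^{-h^2/2n}\qquad(0\le h\le n).
\end{equation}
Third, for each $\theta>0$, the probability that this conditioned tree has
height at most $\theta\sqrt n$ has a positive limit as $n\to\infty$
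\cite{RS67}.

\begin{proof}[Proof of Proposition~\ref{prop:dress}]
Fix $b>(q+\varepsilon)(a+\frac14)$, and set
\[
 \delta=\sqrt{2b\log K/K},\qquad z=z_0\ee^\delta,\qquad
 m=\frac{\delta K}{q+\varepsilon}\asymp s^2.
\]
Call a non-sterile family \emph{large} if its size lies in $[m,m+m/\log K]$ and
its height is at most $s$. Call it \emph{small} if its size is at most
$\sqrt K$ and its height is at most $s$. By the above facts, a family is large
with probability $K^{-1/4-o(1)}$ and small with probability $1-O(K^{-1/4})$.
Given that it is small, its size has mean $O(K^{1/4})$ and second moment
$O(K^{3/4})$.

For a scaffold $(S,R,X)$, let $\mathcal E_X$ be the event that the families at
$X$ are large and those at $R\setminus X$ are small. For fixed $S$, these
events are disjoint. Since $|R|K^{-1/4}=o(N\log K)$,
\begin{equation}\label{PE}
 \Prob(\mathcal E_X)\ge K^{-(1/4+o(1))N}.
\end{equation}
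Let $\E^*$ denote expectation when we first sample the scaffold and then sample
the families conditioned on $\mathcal E_X$. This conditioning affects only the
shapes of the families, and not their random walk steps.

We first estimate $\E^*Y$. Consider two particles at distance $D$ in one
family. Given that their last common ancestor is at $y$, they are adjacent with
probability $Kp_{D+1}(y,y)\le1$. In a large family, the expected fraction of
pairs with $D<r_0$ is $O(r_0^2/m)=o(1)$. This follows from \eqref{dist}, since
the height restriction has probability bounded away from zero. Hence pairs
within large families contribute at most
\[
 N\big(\tfrac12(q+o(1))m^2+O(ms)\big),
\]
where the last term covers pairs counted twice. Pairs within small families
contribute $O(sNK^{3/4})$.

The mean number of adjacent pairs between the families at $x\ne y$ is
\[
 K\sum_{h,h'=0}^sZ^x_hZ^y_{h'}\,p_{h+h'+1}(x,y),
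\]
where $Z^x_h$ is the mean size of generation $h$. It depends on $x$ only
through whether the family is large, small or sterile. By (S3), pairs from
distinct large families contribute at most $\frac12(\varepsilon+o(1))m^2N$.
By (S2), pairs with exactly one member in a large family contribute
$O(mK^{1/4}sN)$, and the remaining pairs contribute $O(K^{1/2}s^2N)$.
Each of $ms$, $sK^{3/4}$, $mK^{1/4}s$ and $K^{1/2}s^2$ is $o(m^2)$, so
\begin{equation}\label{EY}
 \E^*Y\le\tfrac12(q+\varepsilon+o(1))m^2N.
\end{equation}

A non-initial particle $v$ that is not clean has a non-initial ancestor $u$,
possibly $v$ itself, at the position of some particle $w\ne u$. Given $v$ and
$w$, there are at most $s$ choices of $u$. The probability that $u$ and $w$
coincide is at most $1/K$ if they are in the same family. If they are in
families at $x\ne y$, it is $p_r(x,y)$, where $r\in[1,2s]$ is the sum of their
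generations. Summing over $v$ and $w$ as above, we find that the mean number of
such $v$ is $O(sm^2N/K)=o(mN)$. Hence $\E^*W\ge(1-o(1))mN$. With \eqref{EY},
this gives
\begin{equation}\label{gain}
 \E^*\big[(\delta-K^{-1})W-Y/K\big]
 \ge\Big(\frac b{q+\varepsilon}-o(1)\Big)N\log K.
\end{equation}

A subtree $S\ni o$ of a tree $T$ is determined by its leaves other than $o$.
Thus the sum of $K^{-\lambda(S)/2}$ over these subtrees is at most
$(1+K^{-1/2})^{|T|}$, and
\[
 g\big((1+K^{-1/2})z\big)\ge\sum_{S\ni o}K^{-\lambda(S)/2}
 \sum_{T\supset S}z^{|T|}.
\]
We keep only those $S$ that occur as scaffolds, apply Lemma~\ref{lem:prune},
and restrict its expectation to the disjoint events $\mathcal E_X$. Since
$z^{|S|}\ee^{|R|}\ge K^{-|S|}\ee^{-3N}$, it follows from (S1) and \eqref{PE}
that
\[
 g\big((1+K^{-1/2})z\big)\ge K^{-(a+1/4+o(1))N}\,
 \E^*\exp\big((\delta-K^{-1})W-Y/K\big).
\]
By Jensen's inequality and \eqref{gain}, for each large $K$ the right-hand side
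is unbounded in $N$. Hence $z_c\le(1+K^{-1/2})z$, which gives
$\Delta\le2b+o(1)$.
\end{proof}

\subsection{Construction of the scaffolds}

We give an $r$-step walk the \emph{weight} $K^{-r}$. A \emph{path} is a
self-avoiding walk.

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Let $s=\lceil\ell\rceil$ and $\eta=\varepsilon/4$. Choose a geodesic ray
$\Gamma=\{v_0,v_1,\dots\}$ with $v_0=o$. No vertex has more than three
neighbours in $\Gamma$, so
\begin{equation}\label{ray}
 \sum_{k\ge0}p_r(x,v_k)\le3/K\qquad(r\ge1).
\end{equation}
Define
\[
 \Phi_j(w)=\frac Ks\sum_{r=1}^{3s+1}\sum_{k\ge j}p_r(w,v_k).
\]
This is non-increasing in $j$ and vanishes for large $j$.

Starting from $S=\{o\}$, we build $S$ in $N$ stages. Each stage starts at the
vertex $v_i\in S$ of largest index. Choose $r$ uniformly in $\{1,\dots,s\}$ and
an $r$-step random walk from $v_i$, jointly conditioned on the walk being a
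path that avoids $S\cup\Gamma$ after time $0$. Add this path to $S$, and put
its endpoint $w$ in $X$. Then continue in one of two ways.
\begin{itemize}
\item[(a)] If $\Phi_{i+1}(w)\le\eta$, add the bond $\{v_i,v_{i+1}\}$.
\item[(b)] Otherwise, let $j>i$ be maximal with $\Phi_j(w)>\eta$. Consider the
paths of length at most $3s+1$ from $w$ to $\{v_k:k\ge j\}$ whose interior
avoids $S\cup\Gamma$. Choose one with probability proportional to its weight,
and add it to $S$. If it ends at $v_k$, add also the bond $\{v_k,v_{k+1}\}$.
\end{itemize}
In either case $S$ remains a tree, and the starting index $i'>i$ of the next
stage obeys
\begin{equation}\label{future}
 \Phi_{i'}(w)\le\eta.
\end{equation}
At the end we set $R=V(S)\setminus\Gamma$, so that $|V(S)\setminus R|\le2N+1$.

We check that these choices are possible. A stage adds at most $4s+2$
vertices, all within distance $4s+2$ of its starting point. The starting points
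are distinct vertices of a geodesic, so every vertex of $G$ has $O(s^2)$
neighbours in $S\cup\Gamma$. Thus a random walk hits $S\cup\Gamma$ or its own
past during its first $3s$ steps with probability $O(s^3/K)=o(1)$. In
particular, the first conditioning has probability at least $\frac12$. In (b),
the walks have total weight more than $\eta s/K$ before avoidance is imposed.
By \eqref{ray}, applied to the last step, those that violate it have weight
$o(s/K)$. The admissible paths therefore have weight at least $\eta s/(2K)$.

It follows that an outcome of a stage which adds $n$ bonds has conditional
probability at most $(2K/s)K^{-n}$ in case (a), and at most
$(4K^2/\eta s^2)K^{-n}$ in case (b). These are at most $K^{3/2-n-1/2}$ and
$K^{3/2-n}$, respectively. The leaves other than $o$ are the vertices $w$ from
case (a) and the last vertex of $S$ on $\Gamma$. The stages can be read off
from $(S,X)$: with $S$ rooted at $o$, the starting point has two children in
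case (a) and one in case (b), and a stage of type (b) ends one bond after its
return to $\Gamma$. This proves (S1) with $a=\frac32+\varepsilon$, for large
$N$.

Given the past, a stage that starts at $v_i$ puts a given vertex $y$ in $X$
with probability at most
\begin{equation}\label{wlaw}
 \frac2s\sum_{h=1}^sp_h(v_i,y).
\end{equation}
Given its first path, the path in (b) has $y$ as an interior vertex at time $h$
with probability at most
\[
 \frac{2K}{\eta s}\,p_h(w,y)\,\frac{9s}K=\frac{18}\eta p_h(w,y),
\]
by \eqref{ray}. Hence the stage puts $y$ in $R$ with probability at most
$(2+36/\eta)\sum_{h=1}^{4s}p_h(v_i,y)$. Each $v_i$ starts at most one stage, so
we may sum these bounds over $i$ using \eqref{ray}. We find that, given the
history up to the end of any stage, the later stages put $y$ in $X$ with
probability at most $6/K$, and in $R$ with probability $O(s/K)$.

Since $\sum_yp_r(x,y)=1$ and $p_r$ is symmetric, this gives the bounds in (S2)
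for pairs of vertices of $R$ added in different stages. For pairs from the same
stage we use $p_r\le1/K$, and for $x\in\Gamma$ we use \eqref{ray}.

Finally, let $1\le r\le2s+1$, and condition on the history up to the end of the
stage that chose $w$. By \eqref{wlaw} and \eqref{future}, the sum of
$p_r(w,w')$ over the later $w'\in X$ has mean at most
\[
 \frac2s\sum_{k\ge i'}\sum_{h=1}^sp_{r+h}(w,v_k)
 \le\frac2K\Phi_{i'}(w)\le\frac{2\eta}K.
\]
Summing over $w$ and over the two orders of each pair gives (S3).
\end{proof}

In a transitive graph we can save a factor $K$ per stage. The next proof
partitions the graph into finite blocks and shows that there are of order $K$
ways to continue from one block to the next. The count combines the
loop-erasure formula \cite[Chapter~9]{LL10} with a resistance bound in the
manner of Foster's theorem \cite{Fost49}.

\begin{proof}[Proof of Proposition~\ref{prop:trans}]
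\emph{The blocks.}
Fix $0<\eta\le10^{-3}$. Since $\sum_{j\ge1}(\rho_j-\rho_{j+1})=1$ and the
harmonic series diverges, there is $s\asymp\ell$ with $s\le s_0$ and
$\rho_s-\rho_{s+1}\le\eta/(800^2s)$. Let $Q=\frac12(P^s+P^{s+1})$ and
$f_x=\sqrt K\,Q(x,\cdot)$. Then
$\|f_x\|_2^2=KQ^2(o,o)\ge\rho_s/4\ge\frac1{16}$. If $\mu$ is the spectral
measure of $P$ at a vertex, then
\[
 \frac1K\sum_{y\sim x}\|f_x-f_y\|_2^2
 =\frac K2\int t^{2s}(1+t)^2(1-t)\,d\mu(t)\le\rho_s-\rho_{s+1}.
\]
Call a bond $\{x,y\}$ \emph{short} if $\|f_x-f_y\|_2\le1/800$. At each vertex,
at most $\eta K/s$ bonds fail to be short. The \emph{blocks} are the vertex
sets of the components formed by the short bonds. Each has at least $K/2$
vertices, and the automorphisms of $G$ permute them transitively.

If $y$ is within $200$ short bonds of $x$, then $\|f_x-f_y\|_2\le\frac14$, so
\begin{equation}\label{Qlower}
 KQ^2(x,y)=\|f_x\|_2^2-\tfrac12\|f_x-f_y\|_2^2\ge\tfrac1{32}.
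\end{equation}
Since $Q^2$ is stochastic, there are at most $32K$ such $y$. Suppose that the
graph of short bonds had a geodesic of length $192$ from $x$. The
neighbourhoods in that graph of every third vertex of the geodesic would be
disjoint, and would supply at least $65K/2$ such $y$. This is impossible. So
the blocks are finite, and \eqref{Qlower} holds whenever $x$ and $y$ are in the
same block.

For distinct $x,y$ in a block $B$, call a path from $x$ to $y$ \emph{good} if it
stays in $B$ and has length in $[2s,3s+1]$. A random walk leaves its block with
probability at most $\eta/s$ per step, so
\[
 \sum_{r=2s}^{3s+1}p_r(x,y)\ge\sum_{h=0}^{s-1}(P^hQ^2)(x,y)
 \ge\frac{(1-\eta)s}{32K}.
\]
A walk counted on the left that is not a good path must leave $B$, repeat a
vertex, or visit $y$, before its last step. Such walks have total weight at
most $(s+2)(3\eta+o(1))/K$. Hence the good paths from $x$ to $y$ have weight at
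least $s/(64K)$.

\emph{Routes through the blocks.}
Let $B_0$ be the block of $o$. A \emph{route} of length $n$ is a sequence of
bonds $\{y_{i-1},x_i\}$, $1\le i\le n$, with $y_{i-1}\in B_{i-1}$ and
$x_i\in B_i$ for some distinct blocks $B_0,\dots,B_n$. Let $\sigma_n$ be the
number of routes. We claim that
\begin{equation}\label{routes}
 \sigma_N\ge(K/5)^N\quad\text{for infinitely many }N.
\end{equation}

Let $C(B,B')$ be the number of bonds between distinct blocks $B$ and $B'$, with
$C(B,B)=0$. The rows of $C$ have a common sum $d$. For $\kappa>0$, let
$J=(d+\kappa-C)^{-1}$. This is the Green function of a killed random walk on
the blocks. It is symmetric and invariant under automorphisms, and its entries
are at most its diagonal value $J_0$. By definition,
\[
 \sum_{B'}C(B,B')\big(J_0-J(B,B')\big)=1-\kappa J_0\le1.
\]
Suppose that a bond joins $x\in B$ to $B'$. For each $x'\in B$, an automorphism
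taking $x$ to $x'$ fixes $B$, and maps this bond to one from $x'$ to a block
$B''$ with $J(B,B'')=J(B,B')$. These $|B|$ bonds are distinct, so
$J_0-J(B,B')\le1/|B|\le2/K$. The diagonal Green function at $B'$ of the walk
that is also killed at $B$ is therefore
\[
 J_0-J(B,B')^2/J_0\le2\big(J_0-J(B,B')\big)\le4/K.
\]

We decompose a walk from $B_0$ at its last visit to $B_0$, then at its last
visit to the next block, and so on. This gives
\[
 \frac1\kappa=\sum_BJ(B_0,B)
 =J_0\sum_{n\ge0}\ \sum_{B_1,\dots,B_n}\ \prod_{i=1}^nC(B_{i-1},B_i)J_i
 \le J_0\sum_{n\ge0}\sigma_n(4/K)^n.
\]
Here $B_0,\dots,B_n$ are distinct, and for $i\ge1$, $J_i$ is the diagonal Green
function at $B_i$ with additional killing on $B_0,\dots,B_{i-1}$. The graph of
blocks is infinite and connected, so the return probabilities of the symmetric
kernel $C/d$ tend to zero. Hence $\kappa J_0\to0$ as $\kappa\downarrow0$. The
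last series must therefore diverge, which proves \eqref{routes}.

\emph{The scaffold.}
For $N$ as in \eqref{routes}, choose a route of length $N$ uniformly, and put
$x_0=o$. We add to its bonds as follows, independently for $0\le i<N$. If
$x_i\ne y_i$, add a good path from $x_i$ to $y_i$, chosen with probability
proportional to its weight, and put a uniform interior vertex of it in $X$. If
$x_i=y_i$, add the bond from $x_i$ to a uniform neighbour in $B_i$, and put that
neighbour in $X$. This defines $S$. Let $R$ consist of its vertices other than
the $x_i$ and $y_i$.

The tree $S$ determines the route, and $(S,X)$ determines all the choices. We
assign to each of $B_0,\dots,B_{N-1}$ its outgoing bond and a factor $5/K$ from
\eqref{routes}. A block with a good path of length $n$ then contributes to the
probability of $(S,X)$ a factor of at most
\[
 \frac5K\cdot\frac{64K}sK^{-n}\cdot\frac1s\le K^{1/2-(n+1)}.
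\]
A block with $x_i=y_i$ contributes two bonds, one leaf, and a factor of at most
$10K^{-2}=10K^{1/2-2-1/2}$. The only further leaf is $x_N$, so (S1) holds with
$a=\frac12+\varepsilon$ for large $N$.

Now condition on the route. Since $p_r\le1/K$, the good paths with a given
interior vertex have weight $O(s^2/K^2)$. So each vertex lies in $R$ with
probability at most $C_1s/K$, and in $X$ with probability at most $C_1/K$,
where $C_1$ is an absolute constant. By independence, this gives (S2) for pairs
in different blocks. For pairs in the same block we use $p_r\le1/K$. Finally,
the vertices of $X$ lie in distinct blocks, and a walk leaves its block within
$2s+1$ steps with probability at most $3\eta$. The expectation in (S3) is thus
at most $3C_1\eta N/K$, and we choose $\eta\le\varepsilon/(3C_1)$.
\end{proof}

\subsection{The examples and the one-point function}

In the complete graph on $M$ vertices, let $T_n(z)$ and $A_n(z)$ be the sums of
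$z^{|A|}$ over the $n$-vertex trees and animals $A$, respectively, that contain
a given vertex. Liu and Slade \cite{LS24} analysed the corresponding generating
functions for $\ee Mz=1+O(M^{-1/2})$. We need a similar calculation slightly
beyond that window.

\begin{lemma}\label{lem:clique}
Let $z=\ee^{\delta-1}/M$ with $\delta=\sqrt{2b\log M/M}$, and let
$T_n(z)\le h_n\le A_n(z)$ for all $n$. As $M\to\infty$, uniformly for $b$ in
compact subsets of $(0,\infty)$,
\[
 \sum_nnh_n=M^{b+1/4+o(1)},\qquad
 \sum_nh_n\sim\ee+\frac1{\delta M}\sum_nnh_n.
\]
\end{lemma}

\begin{proof}
By Cayley's formula,
\[
 T_n(z)=\binom{M-1}{n-1}n^{n-2}z^{n-1}
 =\ee^{1-\delta}\pi_n\ee^{\delta n}\prod_{i=1}^{n-1}\Big(1-\frac iM\Big).
\]
For $n>M^{0.6}$ we have $A_n\le T_n\ee^{zn^2/2}\le\ee^{-n^2/4M}$, so these terms
are negligible. For $n\le M^{0.6}$, we use the fact that every bond of an animal
outside a depth-first spanning tree joins a vertex to one of its ancestors
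\cite{GW79}. Thus $A_n/T_n$ is at most the mean of $\ee^{z\Sigma}$, where
$\Sigma$ is the sum of the heights in a uniform rooted labelled tree. By
convexity this is at most $\E\ee^{znD}$, which is $1+o(1)$ by \eqref{dist},
since $zn^{3/2}\to0$. Therefore, uniformly in $n\le M^{0.6}$,
\[
 h_n\sim\ee\pi_n\ee^{\delta n-n^2/2M}
 =\ee\pi_nM^b\ee^{-(n-\delta M)^2/2M}.
\]

For fixed $\eta\in(0,1)$, the terms with $|n-\delta M|\le\eta\delta M$
contribute $M^{b+1/4+o(1)}$ to $\sum nh_n$, and the others contribute at most
$M^{b(1-\eta^2)+1/4+o(1)}$. This proves the first assertion. In $\sum h_n$, the
terms with $n\le\sqrt M/\log M$ contribute $\ee+o(1)$. By the estimate just
given, the larger $n$ with $|n-\delta M|>\eta\delta M$ contribute
$o(\sum nh_n/\delta M)$. Letting $\eta\downarrow0$ gives the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
For the necklace, take $M=K+1$ and $z$ as in Lemma~\ref{lem:clique}, with
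$0<b<\frac74$. An animal meets an interval of copies of the complete graph. Its
intersection with each is connected, and contains both $x_i$ and $y_i$ except
possibly in the first and last copies. By the symmetry of the complete graph,
the total weight for an interior copy and one adjoining bridge is at most
\[
 z\sum_n\frac{n-1}KA_n(z)\le K^{b-7/4+o(1)}<1.
\]
Summing over intervals gives $g^{(a)}(z)<\infty$. Hence $\alpha\le1/z$ and
$\Delta^{(a)}\ge2b-o(1)$.

For $F_{K,r}$ we treat both models together, writing $U_n$ for $T_n$ or $A_n$.
Let $y$ be the generating function of clusters that consist of a given bridge
and a cluster attached at its far end. Decomposition at the bridges gives
\[
 g(z)=\sum_nU_n(z)(1+y)^{rn},\qquad
 y=\Psi(z,y):=z\sum_nU_n(z)(1+y)^{rn-1}.
\]
Since $y$ is the limit of the iterates of $\Psi(z,\cdot)$ started from $0$, it
is finite if and only if $\Psi(z,y')\le y'$ for some finite $y'\ge0$. We also
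note that, for $u\ge1$,
\begin{equation}\label{sandwich}
 T_n(zu)\le U_n(z)u^{n-1}\le A_n(zu).
\end{equation}

For $r=1$, we have $M=K$. Take $z$ as in Lemma~\ref{lem:clique} with
$0<b<\frac34$, and $y'=K^{-1/2}$. Then $z(1+y')$ corresponds to the parameter
$b+o(1)$, so
\[
 \Psi(z,y')\le z\big(3+K^{b-1/4+o(1)}\big)\le y'.
\]
Hence $\Delta^{(a)}\ge2b-o(1)$.

Now let $r=K^{1/2+o(1)}$. The polynomial $\Psi$ has non-negative coefficients
and degree at least two in $y$. Hence $y$ remains bounded as $z\uparrow z_c$,
and $\partial_y\Psi=1$ at $z_c$, since otherwise the implicit function theorem
would give a solution beyond $z_c$. At $z_c$, put $u=(1+y)^r$ and
$h_n=U_n(z_c)u^{n-1}$. The equation $\partial_y\Psi=1$ gives
\begin{equation}\label{tangent}
 \sum_nnh_n\sim\frac{(1+y)^{2-r}}{rz_c}\le\frac{K\ee}r=M^{1/2+o(1)}.
\end{equation}
By \eqref{sandwich}, monotonicity, and Lemma~\ref{lem:clique} with $b=1$, this
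forces $z_cu\le(1+o(1))z_0$. Since $z_c\ge z_0$, we get $u\to1$, $y\to0$ and
$z_c\sim z_0$. Thus $\sum nh_n\sim K\ee/r$ by \eqref{tangent}. The same
comparison, now with $b$ on either side of $\frac14$, shows that $z_cu$
corresponds to $b=\frac14+o(1)$. The second assertion of
Lemma~\ref{lem:clique} then gives
\[
 g(z_c)=u\sum_nh_n\sim\ee+\frac{K\ee/r}{\sqrt{(K\log K)/2}},
\]
which is \eqref{gexample}.

Finally, the adjacency operator of $F_{K,r}$ is the sum of those of disjoint
complete graphs and of disjoint $r$-regular trees. Its norm therefore lies
between $M-1$ and $M-1+2\sqrt{r-1}$, so $\gamma\sim r/K$.
\end{proof}

The last proof uses the spectral gap to control a triangle diagram, an idea
familiar from percolation on highly nonamenable graphs \cite{Scho01}.

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
For either model, suppose that the conclusion fails. Then there is $z<z_c$ at
which $u=Kzg(z)$ equals $1+K^{-1/4}$. Since $Kz_0g(z_0)\le1$, we have $z>z_0$,
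so $g=g(z)\le2\ee$. Let $H(x,y)=\sum_{A\ni x,y}z^{|A|}$ and
$\chi=\sum_yH(o,y)<\infty$. We use the standard bounds
\begin{equation}\label{treegraph}
 H(x,y)\le g\sum_{r\ge0}u^rp_r(x,y),\qquad
 \sum_{A\ni x,y}|V(A)|z^{|A|}\le\chi H^2(x,y),
\end{equation}
in which powers of $H$ are matrix powers. For the first, choose a path in $A$
from $x$ to $y$, remove its bonds, and assign each remaining component to a
path vertex that it contains. For the second, join $x$, $y$ and a third vertex
of $A$ to a branch point by bond-disjoint paths, and assign each remaining
component to a path that it meets.

Take vertex-disjoint clusters $A\ni o$ and $A'\ni x$ with $x\sim o$, mark a
vertex of $A'$, and add the bond $\{o,x\}$. This map to marked clusters is
injective, since $\{o,x\}$ is the first bond of every path from $o$ to the
mark. We remove the disjointness condition by a union bound over a common
vertex. With \eqref{treegraph}, this gives
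\[
 \chi\ge u\chi-Kz\chi\,(PH^3)(o,o).
\]
Also $p_1(o,o)=0$, and $p_{r+1}(o,o)\le(1-\gamma)^{r-1}/K$ for $r\ge1$. Since
$u(1-\gamma)\le1-\gamma/2$ for large $K$, we obtain
\[
 K^{-1/4}=u-1\le ug^2\sum_{r\ge1}\binom{r+2}2u^rp_{r+1}(o,o)
 =O\Big(\frac1{K\gamma^3}\Big).
\]
This contradicts $K^{1/4}\gamma\to\infty$.
\end{proof}

\end{document}
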